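\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\MN}{MN}

\title{Floer homology, saddle braids and surgery on pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

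\begin{abstract}
Let $L$ be an $n$-component link with irreducible exterior in an integer homology sphere. We determine when the link Floer homology of $L$ has rank less than $3\cdot2^{n-1}$ in the top Alexander grading of a component $K$. If some component has linking number zero with $K$, the classification extends to all ranks less than $2^{n+1}$. A version holds in every rational homology sphere. This extends a theorem of Binns and Dey, which concerns links in $S^3$ of rank at most $2^n$. It also corrects that theorem: $K$ need not be fibered or nearly fibered, and every knot of Morse--Novikov number two occurs.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o's link Floer homology assigns to a link $L$ a vector space $\widehat{\HFL}(L)$, with an Alexander grading $A_K$ for each component $K$~\cite{OSlink}. We work over $\F=\Z/2$. The extremal gradings carry geometric information, such as the Thurston norm~\cite{OSnorm} and fiberedness~\cite{Ghiggini,Ni}. Write $\rk(L,K)$ for the rank of $\widehat{\HFL}(L)$ in the largest $A_K$ grading in which it is non-zero. Martin found its least possible value.

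\begin{proposition}[Martin, {\cite[Proposition 1]{Martin}}]
If $K$ is a component of a non-split $n$-component link $L\subset S^3$, then $\rk(L,K)\geq 2^{n-1}$. Equality holds exactly when $K$ is fibered and $L-K$ is braided with respect to $K$.
\end{proposition}

Binns and Dey took up the next case~\cite[Theorem 5.1]{BD}. Their theorem states that a non-split link in $S^3$ has $\rk(L,K)\leq 2^n$ precisely when it lies in one of five families. In each family $K$ is fibered or \emph{nearly fibered}, the latter meaning that $\rk(K,K)=2$. We enlarge both the range of ranks and the class of ambient manifolds, and we find that their list is incomplete. Recall that a link in $S^3$ is non-split if and only if its exterior is irreducible.

\begin{theorem}\label{thm:main}
Let $L$ be an $n$-component link with irreducible exterior in an integer homology sphere, and let $K$ be a component of $L$.

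\textup{(a)} We have $\rk(L,K)<3\cdot 2^{n-1}$ if and only if one of the following holds.
\begin{enumerate}
\item $K$ is fibered and $L-K$ is braided with respect to $K$.
\item $K$ is nearly fibered and $L-K$ is braided with respect to $K$.
\item $L-K$ is a saddle braid with respect to $K$.
\item $L$ is a page surgery link of distance $0$ or $1$ with respect to $K$.
\end{enumerate}
The rank is $2^{n-1}$ in the first case and $2^n$ in the others.

\textup{(b)} Suppose that some component of $L-K$ has linking number zero with $K$. Then $\rk(L,K)<2^{n+1}$ if and only if $L$ is a page surgery link of distance at most $2$ with respect to $K$. At distance $2$ the rank is $3\cdot2^{n-1}$.

\textup{(c)} The only values of $\rk(L,K)$ below $2^{n+1}$ are $2^{n-1}$, $2^n$ and $3\cdot 2^{n-1}$.
\end{theorem}

Precise definitions are in Section~\ref{sec:defs}. A \emph{saddle braid} is a link transverse to the levels of a circle-valued function on the complement of $K$ whose critical set is one circle of saddle points. A \emph{page surgery link} comes from a braid in an open book by Dehn surgery on a curve in a page. It consists of the binding $K$, the braid and the dual knot. Its \emph{distance} is the distance from the surgery slope to the page framing.

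Cases (1) and (2), and the links of distance one, are the first, second and fifth families of~\cite{BD}. The other two families there, the clasp-braid closures and their stabilizations, require $K$ to be fibered. Saddle braids and links of distance zero do not. Let $\MN(K)$ denote the Morse--Novikov number of $K$~\cite{PRW}.

\begin{corollary}\label{cor:knots}
A knot $K\subset S^3$ is a component of a non-split link $L$ with $\rk(L,K)\leq 2^{|L|}$ if and only if $K$ is nearly fibered or $\MN(K)\leq 2$. If $\MN(K)\leq2$, one can take $L$ to have two components, with linking number either $0$ or $1$.
\end{corollary}

Knots of tunnel number one have $\MN\leq 2$~\cite{Pajitnov}. One of them is the twist knot $7_2$. Its Alexander polynomial is $3t-5+3t^{-1}$, so it is neither fibered nor nearly fibered. Thus the ``only if'' direction of~\cite[Theorem 5.1]{BD} is false as stated. Other twist knots show that $\rk(K,K)$ can be arbitrarily large while $\rk(L,K)=4$.

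Like Baldwin--Sivek~\cite{BS}, Li--Ye~\cite{LY} and Binns--Dey, we cut the exterior along a norm-minimizing surface, remove product pieces, and study what is left using Juh\'asz's polytope theorem. The difficulty lies in the components that miss the surface. They leave boundary tori, whereas Juh\'asz's theorem requires $H_2=0$. We show that with twisted coefficients each such torus splits off a tensor factor of rank two, and that the remaining factor has even rank. This bounds the polytope. We then cap the tori with twisted $I$-bundles over the Klein bottle, which kills $H_2$ without enlarging the polytope.

The argument works in every rational homology sphere; see Theorem~\ref{thm:rational}. We do not treat manifolds with $b_1>0$, and we do not classify the links of rank $3\cdot2^{n-1}$ in which every component of $L-K$ links $K$. In $S^3$ the condition of being nearly fibered is purely topological~\cite{BS,LY}. To say the same in other manifolds one would want to answer the following question, which we leave open.

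\begin{question}\label{q}
Suppose that $H_1(Z;\Z)=\Z/2$, and that $J\subset Z$ is a knot with irreducible exterior and $\rank\widehat{\HFK}(Z,J)=2$. Is the exterior of $J$ a solid torus or a trefoil exterior?
\end{question}

Section~\ref{sec:background} collects background. In Section~\ref{sec:defs} we define the families above and compute their ranks. Section~\ref{sec:lowrank} classifies the relevant sutured manifolds. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Corollary~\ref{cor:knots} in Section~\ref{sec:knots}.

\section{Background Material}\label{sec:background}

\subsection{Sutured Manifolds}
We use the terminology of~\cite{Gabai1,Ju08,Ju10} for sutured manifolds, and work with the following class.

\begin{definition}
A \emph{cusped sutured manifold} is a taut balanced sutured manifold $(N,\gamma)$ with $m\geq0$ distinguished boundary tori $C_1,\dots,C_m$, its \emph{cusps}, such that:
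\begin{enumerate}
\item the classes $[C_i]$ form a basis of $H_2(N;\Q)$;
\item $C_i$ carries two sutures, of slope $\mu_i$, and the $\mu_i$ are independent in $H_1(N;\Q)$.
\end{enumerate}
\end{definition}

By (1), the map $H_2(N)\to H_2(N,\partial N)$ is zero, and each component of $N$ has exactly one boundary component which is not a cusp. We call this its \emph{outer boundary}. In particular $N$ is strongly balanced. We write $R_\pm$ for the part of $R_\pm(\gamma)$ in the outer boundary, and $s$ for the sutures there.

A \emph{product annulus} has one boundary curve in $R_+$ and one in $R_-$. We call $N$ \emph{reduced} if every incompressible product annulus is parallel to a suture. We say that $N$ \emph{reduces to} $G$ if decomposing $N$ along disjoint incompressible product annuli gives the disjoint union of $G$ and a product; compare the guts of~\cite{AZ}. By Haken finiteness, $N$ can always be decomposed in this way into reduced pieces~\cite[Section 2]{Ju10}. Such decompositions preserve tautness in both directions~\cite[Lemma 3.12]{Gabai1}.

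Suppose that $N$ is connected and is not a ball. Then no suture bounds a disk. By tautness and (1), an oriented surface $F$ with $\partial F=s$ and no sphere components has $\chi(F)\leq\chi(R_+)$. We call $F$ \emph{horizontal} if equality holds and $F$ has no closed components. Such a surface is incompressible, and it cuts $N$ into two taut parts containing $R_+$ and $R_-$ respectively. We call $N$ \emph{horizontally prime} if one of these parts is always a product. When $m=0$ these notions agree with Juh\'asz's.

\subsection{Sutured Floer Homology}
The group $\SFH(M,\gamma)$ splits over relative $\mathrm{Spin}^c$ structures, which form an affine space over $H_1(M)$. We identify $H^1(M)$ with $H_2(M,\partial M)$. The \emph{width} of $\alpha\in H^1(M)$ is
\[
w(\alpha)=\max\{\alpha(\s-\s'):\SFH(M,\gamma,\s)\neq0\neq\SFH(M,\gamma,\s')\}.
\]

\begin{theorem}[Juh\'asz; Friedl--Juh\'asz--Rasmussen]\label{thm:facts}
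Let $(M,\gamma)$ be an irreducible, strongly balanced sutured manifold.
\begin{enumerate}
\item $\SFH(M,\gamma)\neq0$ if and only if $M$ is taut. If $H_2(M)=0$, the rank is one if and only if $M$ is a product \cite{Ju06,Ju08,Ju10}.
\item Let $t$ be a trivialization of the standard plane field along $\partial M$. Let $S$ be a nice decomposing surface, with result $(M',\gamma')$. There is an integer $c(S,t)$ such that $\SFH(M,\gamma,\s)=0$ whenever $\langle c_1(\s,t),[S]\rangle<c(S,t)$. The summands for which equality holds add up to $\SFH(M',\gamma')$ \cite[Theorem 1.3 and Section 3]{Ju08}, \cite[Section 4]{Ju10}.
\item Suppose that $M$ is connected, taut, reduced, horizontally prime and not a product, and that $H_2(M)=0$. Then $w(\alpha)>0$ for all $\alpha\neq0$ \cite[Theorem 3]{Ju10}.
\item The graded Euler characteristic of $\SFH(M,\gamma)$ is the Reidemeister torsion of the pair $(M,R_-(\gamma))$ \cite{FJR}.
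\item Suppose that $M$ is taut and $\partial M$ consists of incompressible tori. Then $w$ is the sutured Thurston norm \cite[Section 7]{FJR}. That is, $w(\alpha)=x(\alpha)+\frac12\sum_\delta|\alpha(\delta)|$, where $x$ is the Thurston norm and $\delta$ runs over the sutures.
\item Decomposing along an incompressible product annulus preserves $\SFH$, provided one of its boundary curves is non-zero in $H_1(R(\gamma))$ \cite[Proposition 7.18]{FJR}.
\end{enumerate}
\end{theorem}

The number $c(S,t)$ is $\chi(S)$ plus a contribution from each curve of $\partial S$. This contribution is a difference of two winding numbers along the curve. On a cusp $C_i$ we always take the plane field and $t$ to be invariant under rotation in the $\mu_i$ direction. A boundary curve of slope $\mu_i$ then contributes zero.

We also use the totally twisted group $\underline{\SFH}(M,\gamma)$, with coefficients in the fraction field $\Lambda$ of $\F[H_2(M)]$. The untwisted complex is a specialization of the complex over $\F[H_2(M)]$. Hence, in each $\mathrm{Spin}^c$ structure, the twisted rank is at most the untwisted rank. Part (2) above holds for twisted ranks, and $\underline{\SFH}$ is non-zero for taut balanced sutured manifolds. See~\cite[Proposition 4.14]{AL} and the result following it, and also~\cite[Theorem 3.4]{Mathews}.

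For a cusped sutured manifold we set
\[
r(N)=2^{-m}\rank\SFH(N,\gamma).
\]
This is multiplicative under disjoint union.

\begin{lemma}\label{lem:preserve}
Let $N'$ be obtained from a cusped sutured manifold $N$ by decomposing along a horizontal surface or an incompressible product annulus $S$. Then $N'$ is cusped and $r(N')=r(N)$.
\end{lemma}

\begin{proof}
We may assume that $N$ is connected. We have seen that $N'$ is taut. As $H_3(N,N')\cong H_2(S)=0$, the map $H_2(N')\to H_2(N)$ is injective. It follows that $N'$ is cusped.

If $S$ is horizontal then $[S]=0$. So equality holds in Theorem~\ref{thm:facts}(2) for all $\s$ or for none. Since $\SFH(N')\neq0$, it holds for all $\s$.

If $S$ is an annulus, Theorem~\ref{thm:facts}(6) applies unless its boundary curves bound subsurfaces $F_\pm\subset R_\pm$, necessarily of positive genus. In that case we follow an idea from~\cite{Ni}. We have $[S]=0$, so $S$ separates $N$ into $N_1$ and $N_2$. The complement of $F_+\cup F_-$ in the outer boundary is connected, so both $F_\pm$ lie on one side, say in $N_2$. The horizontal surface $R_+(N_1)\cup S\cup F_-$ cuts $N$ into
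\[
N_1\cup_S(F_-\times I)\qquad\text{and}\qquad (R_+(N_1)\times I)\cup_S N_2 .
\]
The second has the same Floer complex as $N_2$, since its Heegaard diagram differs only in regions that meet the boundary. In the first, decompose along the annulus over a non-separating curve in $F_-$, and then along $S$. Theorem~\ref{thm:facts}(6) applies both times, so the rank is that of $N_1$.
\end{proof}

Let $T_4$ be the solid torus with four longitudinal sutures. Let $T_2$ be the solid torus with two sutures, each running twice along the core. Both have rank two~\cite{Ju10}. If $N$ is connected and not a ball, then replacing an outer suture by three parallel copies doubles the rank, since a product annulus splits off $T_4$.

\begin{lemma}\label{lem:width}
Let $N$ be cusped and let $0\neq\alpha\in H^1(N;\Z)$. There are nice decomposing surfaces $S_\pm$ in the classes $\pm\alpha$ such that
\[
2w(\alpha)=-c(S_+,t)-c(S_-,t).
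\]
If $\alpha(\mu_i)=0$, they meet $C_i$ only in curves of slope $\mu_i$. Moreover, the support of $\underline{\SFH}(N,\gamma)$ also has width $w(\alpha)$.
\end{lemma}

\begin{proof}
By~\cite[Lemma 0.7]{Gabai2}, the classes $\pm\alpha$ are represented by groomed surfaces giving taut decompositions. Discard their closed components. This changes neither the classes nor, by~\cite[Lemma 0.4]{Gabai2}, tautness. The resulting surfaces $S_\pm$ are nice. A groomed surface crosses each suture in one direction only, which gives the claim about $C_i$.

By Theorem~\ref{thm:facts}(1) and (2), the minimum of $\langle c_1(\s,t),\pm\alpha\rangle$ on the support is $c(S_\pm,t)$. The same is true with twisted coefficients. Finally, $c_1(\s,t)-c_1(\s',t)=2(\s-\s')$.
\end{proof}

\subsection{Link Floer Homology}
Let $L$ be an $n$-component link in a rational homology sphere, with irreducible exterior $X$. Then $\widehat{\HFL}(L)$ is the sutured Floer homology of $X$ with two meridional sutures on each boundary torus~\cite{Ju06}.

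A \emph{longitudinal surface} for a component $K$ is a connected oriented surface $\Sigma\subset X$ whose boundary consists of essential curves, coherently oriented on each torus. We require this boundary to be non-empty and non-meridional on $\partial\nu(K)$, and meridional or empty on the other tori. The class of $\Sigma$ is a multiple of the linking number with $K$.

Let $N_\Sigma$ be $X$ cut along $\Sigma$, with the annuli of $\partial X\setminus\partial\Sigma$ as sutures. The tori disjoint from $\Sigma$ belong to the components having linking number zero with $K$. We keep their meridional sutures and declare them to be the cusps. We call $\Sigma$ \emph{taut} if $N_\Sigma$ is taut.

\begin{lemma}\label{lem:link}
A taut longitudinal surface exists. For any such surface $\Sigma$, the manifold $N_\Sigma$ is connected and cusped, and $\rk(L,K)=2^{n-1}r(N_\Sigma)$.
\end{lemma}

\begin{proof}
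Let $z\in H^1(X;\Z)$ be a primitive class vanishing on the meridians of $L-K$. Represent it by an incompressible norm-minimizing surface with coherently oriented boundary. Closed components are null-homologous, and we discard them. Each remaining component represents a positive multiple of $z$, so there is only one. It is a taut longitudinal surface.

Now let $\Sigma$ be any taut longitudinal surface. It is non-separating, so $N_\Sigma$ is connected. In the exact sequence $0\to H_2(N_\Sigma)\to H_2(X)\to H_1(\Sigma)$, the middle group is generated by the boundary tori. The only relation among the curves of $\partial\Sigma$ in $H_1(\Sigma)$ is that their sum vanishes. So the cusps form a basis of $H_2(N_\Sigma)$. The meridians are independent in $H_1(X;\Q)$, so $N_\Sigma$ is cusped.

Place the meridional curves of $\partial\Sigma$ in the sutures of matching orientation, and decompose $X$ along $\Sigma$. The result is $N_\Sigma$, with one suture tripled for each of the $n-1-m$ components of $L-K$ that link $K$. Its rank is $2^{n-1}r(N_\Sigma)\neq0$. By Theorem~\ref{thm:facts}(2), this is the rank in an extremal $A_K$ grading. Reversing the orientation of $\Sigma$ gives the other extreme, with the same rank.
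\end{proof}

\section{Braids, Saddle Braids and Page Surgery Links}\label{sec:defs}

In this section $L$ is an $n$-component link with irreducible exterior $X$ in an integer homology sphere $Y$. An \emph{angular function} for a component $K$ is a smooth map $f\colon Y-K\to S^1$ which equals the angle coordinate on a punctured tubular neighborhood of $K$.

\subsection{Braids and Saddle Braids}

\begin{definition}[compare~\cite{BD}]
The link $L-K$ is \emph{braided with respect to $K$} if $K$ has a Seifert surface whose complement is taut, and can be decomposed along incompressible product annuli so that $L-K$ becomes a union of vertical arcs in product pieces.
\end{definition}

For fibered $K$ this is the usual notion. Drilling vertical arcs out of a product leaves a product. So Lemmas~\ref{lem:preserve} and~\ref{lem:link} give
\begin{equation}\label{eq:braid}
\rk(L,K)=2^{n-1}\rk(K,K)\qquad\text{if $L-K$ is braided with respect to $K$.}
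\end{equation}

\begin{definition}
The link $L-K$ is a \emph{saddle braid with respect to $K$} if there is an angular function $f$ such that:
\begin{enumerate}
\item the restriction of $f$ to $L-K$ has no critical points;
\item the critical set of $f$ is a single Morse--Bott circle of index one;
\item this circle is not null-homotopic in $Y-L$.
\end{enumerate}
\end{definition}

There are two local models for the critical circle. Consider the function $x^2-y^2$ on the octagon $\{|x^2-y^2|\leq1,\ |xy|\leq1\}$. Form the mapping torus of the identity, or of $(x,y)\mapsto(-x,-y)$, and take $\{|xy|=1\}$ as the sutures. The results are $T_4$ and $T_2$ respectively.

\begin{lemma}\label{lem:saddle}
The link $L-K$ is a saddle braid if and only if there is a taut longitudinal surface $\Sigma$ such that $N_\Sigma$ reduces to $T_4$ or $T_2$. In this case $\rk(L,K)=2^n$.
\end{lemma}

\begin{proof}
Let $f$ be as in the definition. A closed component of a regular level would bound a compact region $V\subset Y-K$. The map $H_1(\partial V)\to H_1(V)$ is onto, so $f|_V$ would lift to a real function which is constant on $\partial V$. This function would have an interior extremum, which is impossible. So regular levels are connected.

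Choose $\nu(L-K)$ to meet the levels in meridian disks. A regular level then meets $X$ in a longitudinal surface $\Sigma$. A gradient-like flow identifies $N_\Sigma$ with the union, along product annuli, of one of the two local models and a product. The core of each annulus is homotopic to the critical circle or its square. As $\pi_1(X)$ is torsion-free, the annuli are incompressible. So $N_\Sigma$ is taut and reduces to $T_4$ or $T_2$.

Conversely, suppose that $N_\Sigma$ reduces in this way. Take the model function on the solid torus and the height function on the product. They glue to a map $X\to S^1$ that fibers $\partial X$ by curves parallel to $\partial\Sigma$. Extend it over $\nu(L-K)$ by meridian disks, and radially near $K$. We have cut only along incompressible surfaces, so the solid torus is $\pi_1$-injective in $X$. Hence the critical circle is essential.

The rank follows from Lemmas~\ref{lem:preserve} and~\ref{lem:link}.
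\end{proof}

\subsection{Page Surgery Links}

\begin{definition}
The link $L$ is a \emph{page surgery link with respect to $K$} if, after some Dehn surgery on one component $K'\neq K$, the following holds. The knot $K$ is the binding of an open book, $L-K-K'$ is transverse to the pages, and the dual knot $c$ of $K'$ lies in a page. The \emph{distance} is the geometric intersection number of the meridian of $K'$ and the page framing of $c$.
\end{definition}

At distance one the surgery can be taken to be trivial. So these are the links in which $K$ is fibered, $K'$ lies in a page, and the rest of $L$ is braided.

\begin{definition}
Let $\Sigma$ be a connected surface with boundary, and let $c\subset\Sigma$ be a simple closed curve that bounds no disk. Remove $\nu(c\times\{0\})$ from the product $\Sigma\times[-1,1]$, and put two sutures of some slope $\mu$ on the new torus. The result is a \emph{drilled product}. Its \emph{distance} is the geometric intersection number of $\mu$ and the surface framing of $c$.
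\end{definition}

A drilled product reduces to $T^2\times I$, with two sutures on each side, and so it is taut. The link $L$ is a page surgery link of distance $\Delta$ if and only if some $N_\Sigma$ is a drilled product of distance $\Delta$. In one direction, take $\Sigma$ to be a punctured page; the curve $c$ bounds no disk in it because $X$ is irreducible. In the other, fill the cusp along a slope meeting the surface framing once.

\begin{proposition}\label{prop:drilled}
If a cusped sutured manifold $N$ is a drilled product of distance $\Delta$, then $r(N)=\max\{2,\Delta+1\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:preserve} we may take $N=T^2\times I$, with sutures of slopes $\sigma$ and $\mu$ at distance $\Delta$. Theorem~\ref{thm:facts}(5) gives $w(\alpha)=|\alpha(\sigma)|+|\alpha(\mu)|$.

If $\Delta=0$, the annulus $\sigma\times I$ has width zero. Decomposing along it gives a solid torus with six longitudinal sutures. So $\SFH(N)$ has rank four.

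Suppose that $\Delta\geq1$. The Euler characteristic is $(1-\sigma)(1-\mu)$. With the formula for $w$, this shows that the convex hull of the support is the parallelogram spanned by $\sigma$ and $\mu$. Decomposing along a spanning annulus of any slope other than $\sigma$ and $\mu$ gives a product. So each of the four vertices has rank one. The other lattice points of the parallelogram lie in its interior, one in each of the $\Delta-1$ non-trivial cosets of $\langle\sigma,\mu\rangle$.

Now $N$ is the exterior of a two-component link in a lens space $Z$ of order $\Delta$. The spectral sequence from link Floer homology to $\widehat{\HF}(Z)\otimes\F^2$~\cite{OSlink} splits over these cosets, and its limit has rank two in each. Its differentials change the $H_1(N)$ grading. They therefore vanish on a coset that meets the support in only one point. So each interior point has rank two, and the total rank is $4+2(\Delta-1)$.
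\end{proof}

\section{Cusped Sutured Manifolds of Low Rank}\label{sec:lowrank}

An \emph{order two exterior} is the exterior, with two meridional sutures, of a knot $J\subset Z$ as in Question~\ref{q}. Up to mirroring, those that embed in $S^3$ are $T_2$ and the exterior of the right-handed trefoil with sutures of slope two~\cite{BS,LY}. We will not need this fact.

\begin{theorem}\label{thm:sutured}
Let $N$ be a connected cusped sutured manifold with $m$ cusps.
\begin{enumerate}
\item If $N$ is a product then $r(N)=1$. Otherwise $r(N)\geq2$.
\item If $m=0$, then $r(N)=2$ if and only if $N$ reduces to $T_4$ or to an order two exterior.
\item If $m\geq1$, then $r(N)<4$ if and only if $N$ is a drilled product of distance at most two. In particular, $r(N)<4$ forces $m\leq1$.
\end{enumerate}
\end{theorem}

Throughout this section $N$ is connected and cusped.

\subsection{Twisted Coefficients}
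The next lemma combines the basepoint maps of Sarkar and Zemke~\cite{Sarkar,Zemke} with twisted coefficients. Twisted coefficients were used for links in~\cite{BL}. Square brackets denote a shift in the $H_1(N)$ grading.

\begin{lemma}\label{lem:clifford}
There is a non-zero graded $\Lambda$-vector space $W$ such that
\[
\underline{\SFH}(N,\gamma)\cong\bigoplus_{I\subset\{1,\dots,m\}}W\Big[\sum_{i\in I}\mu_i\Big].
\]
In particular, $r(N)\geq\dim W$.
\end{lemma}

\begin{proof}
Take an admissible sutured Heegaard diagram. For each $i$, cap the two boundary circles belonging to $C_i$ with disks containing basepoints $w_i$ and $z_i$. The surfaces $R_\pm(\gamma)\cap C_i$ are annuli. So $w_i$ and $z_i$ lie in one planar component $A_i$ of the complement of the $\alpha$ curves, and in one planar component $B_i$ of the complement of the $\beta$ curves. These components contain no other basepoints and miss the remaining boundary. The periodic domain $A_i-B_i$ represents $\pm[C_i]$.

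The periodic domains form a direct summand of the group of all domains. So we may extend their identification with $H_2(N)$ to a homomorphism $\omega$ from all domains to $H_2(N)$. Let $\partial$ count holomorphic disks $\phi$ of index one, with weight
\[
e^{\omega(\phi)}\prod_iU_i^{n_{w_i}(\phi)}V_i^{n_{z_i}(\phi)}.
\]
By admissibility, $\partial$ is defined over $\Lambda[[U_1,V_1,\dots,U_m,V_m]]$. Its constant term $\partial_0$ computes $\underline{\SFH}(N,\gamma)$.

The boundary degenerations of index two have domains $A_i$ and $B_i$. Each is counted once modulo two, by~\cite[Theorem 5.5]{OSlink} and its sutured version in~\cite{AE}. Therefore
\[
\partial^2=\sum_i\kappa_iU_iV_i,\qquad \kappa_i=e^{\omega(A_i)}+e^{\omega(B_i)} .
\]
Here $\kappa_i\neq0$, because $[C_i]\neq0$.

Let $\Phi_i$ and $\Psi_i$ be the coefficients of $U_i$ and $V_i$ in $\partial$. With a suitable orientation of $\mu_i$, they shift the grading by $\mu_i$ and $-\mu_i$. The linear terms of the identity show that they commute with $\partial_0$. The quadratic terms show that, on homology,
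\[
\Phi_i^2=\Psi_i^2=0,\qquad \Phi_i\Psi_i+\Psi_i\Phi_i=\kappa_i,
\]
and that operators with different indices commute. Thus $\kappa_i^{-1}\Psi_i\Phi_i$ and $\kappa_i^{-1}\Phi_i\Psi_i$ are complementary projections onto $\ker\Psi_i$ and $\ker\Phi_i$, and $\Phi_i$ maps the first kernel isomorphically to the second. The decomposition follows, with $W=\bigcap_i\ker\Psi_i$. This space is non-zero because $N$ is taut.
\end{proof}

\begin{lemma}\label{lem:parity}
Suppose that $\beta\in H^1(N;\Z)$ restricts to zero on some cusp. Then the part of $W$ in each level set of $\beta$ has even dimension.
\end{lemma}

\begin{proof}
Let $H=H_1(N)/\text{torsion}$. The pair $(N,R_-)$ has Euler characteristic zero. It is therefore simple homotopy equivalent to a relative complex with equally many $1$-cells and $2$-cells and no other cells. Let $B$ be its boundary matrix over $\Z[H]$.

The surface $R_-(\gamma)$ is the union of $R_-$ and annuli with cores $\mu_i$, and $\mu_i\neq1$ in $H$. By multiplicativity, the torsion of $(N,R_-(\gamma))$ is $\det B\cdot\prod_i(1-\mu_i)$. Compare Theorem~\ref{thm:facts}(4) with Lemma~\ref{lem:clifford}, and cancel $\prod_i(1+\mu_i)$ in the domain $\F[H]$. We find that the graded dimension of $W$ equals $\det B$ modulo two, up to a shift.

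Let $\beta_*\colon\Z[H]\to\Z[u^{\pm1}]$ be induced by $\beta$. If $\beta$ vanishes on $C_i$, then $C_i$ lifts to the corresponding $\Z$-cover. The lift defines an element of $H_2(N,R_-;\Z[u^{\pm1}])=\ker\beta_*B$. This element is non-zero, as it projects to $[C_i]\neq0$ in $H_2(N,R_-)$. Hence $\beta_*\det B=0$, which proves the lemma.
\end{proof}

\begin{corollary}\label{cor:small}
Theorem~\ref{thm:sutured}(1) holds. Moreover, suppose that $r(N)<4$ and that $N$ is not a product. Then:
\begin{enumerate}
\item $N$ is horizontally prime.
\item $N$ reduces to a connected, reduced, cusped sutured manifold $G$, with the same cusps and with $r(G)=r(N)$.
\item If $m\geq1$, there is $v\in H_1(N)$ such that
\[
w(\alpha)=|\alpha(v)|+\sum_i|\alpha(\mu_i)|\qquad\text{for all }\alpha\in H^1(N;\Z).
\]
Every $\alpha$ that vanishes on some cusp satisfies $\alpha(v)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
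If $m\geq1$, then Lemma~\ref{lem:parity} with $\beta=0$ shows that $\dim W$ is even. So $r(N)\geq2$. If $m=0$, then Theorem~\ref{thm:sutured}(1) is Theorem~\ref{thm:facts}(1).

Now suppose that $r(N)<4$. After any sequence of decompositions as in Lemma~\ref{lem:preserve}, at most one component can fail to be a product. This gives (1) and (2).

In (3) we have $\dim W=2$. Let $v$ be the difference between the gradings of two homogeneous generators. The formula for $w$ follows from Lemmas~\ref{lem:width} and~\ref{lem:clifford}. The last claim is Lemma~\ref{lem:parity}.
\end{proof}

\subsection{The Case Without Cusps}
Here we adapt the argument given for $S^3$ in~\cite{BS,LY}.

\begin{proof}[Proof of Theorem~\ref{thm:sutured}(2)]
The ``if'' direction is Lemma~\ref{lem:preserve}. Suppose that $m=0$ and $r(N)=2$, and let $G$ be as in Corollary~\ref{cor:small}. It is horizontally prime. Theorem~\ref{thm:facts}(3) gives $b_1(G)\leq1$. As $G$ is not a ball, $\partial G$ is a torus and $b_1(G)=1$.

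If $G$ has at least four sutures, removing two of them leaves rank one, and hence a product. So $G=T_4$.

Otherwise $G$ has two sutures, of some slope $\sigma$. By Theorem~\ref{thm:facts}(3), the two generators have different gradings in $H_1(G)/\text{torsion}$. So the torsion of $(G,R_-)$ over $\Q(u)$ is non-zero. If $\sigma$ were zero in $H_1(G;\Q)$, we would have $H_0(R_-;\Q(u))\neq0=H_0(G;\Q(u))$, and the torsion would vanish. Hence the filling $Z$ of $G$ along $\sigma$ is a rational homology sphere. Finally, $|H_1(Z)|$ is the absolute value of the total Euler characteristic of $\SFH(G)$, which has rank two. So $|H_1(Z)|=2$, and $G$ is an order two exterior.
\end{proof}

\subsection{The Case With Cusps}
A \emph{cusp annulus} is a properly embedded annulus joining an essential curve on a cusp to a curve in $R_+$ or $R_-$.

\begin{lemma}\label{lem:annulus}
If $r(N)<4$ and $N$ contains a cusp annulus, then $N$ is a drilled product.
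\end{lemma}

\begin{proof}
Say that the annulus $A$ joins $C_1$ to $c\subset R_+$. Cusps are incompressible, so $c$ bounds no disk. A regular neighborhood of $R_+\cup A\cup C_1$ is $R_+\times I$ with a level copy of $c$ drilled out. Its frontier is homeomorphic to $R_+$, and is therefore horizontal. By Corollary~\ref{cor:small}(1), the rest of $N$ is a product.
\end{proof}

It remains to find a cusp annulus. We first bound the genus of the outer boundary. The use of the twisted $I$-bundle over the Klein bottle as a substitute for a solid torus is familiar from work of Boyer and Clay~\cite{BC}.

\begin{lemma}\label{lem:genus}
Let $G$ be a connected, reduced, cusped sutured manifold with $m\geq1$ and $r(G)<4$. If $G$ contains no cusp annulus, then its outer boundary is a torus.
\end{lemma}

\begin{proof}
Let $Q$ be the orientable $I$-bundle over the Klein bottle. It is irreducible with incompressible boundary, and $H_2(Q)=0$. It fibers over $S^1$ with annulus fibers. The two boundary curves of a fiber are coherently oriented, and they span the kernel of $H_1(\partial Q;\Q)\to H_1(Q;\Q)$.

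Glue a copy $Q_i$ of $Q$ to each cusp $C_i$, so that the fibers have boundary slope $\mu_i$. Call the result $G'$, and give it the sutures $s$. The $\mu_i$ are independent, and the cusps span $H_2(G)$. So the Mayer--Vietoris sequence gives $H_2(G')=0$. Thus $b_1(G')$ is the genus $g$ of $\partial G'$.

We glued along incompressible tori. Hence $G'$ is irreducible and is not a product, and $R_\pm$ remain incompressible. In particular $g\geq1$.

\smallskip
\emph{$G'$ is reduced.} Isotope an incompressible product annulus to meet the tori $C_i$ in essential curves. If it meets them at all, its piece adjacent to $R_+$ is a cusp annulus. So it lies in $G$, where it is parallel to a suture.

\smallskip
\emph{$G'$ is taut and horizontally prime.} Among oriented surfaces in $G'$ with boundary $s$ and no closed components, let $F$ be any one of maximal Euler characteristic. It is incompressible. Isotope it to meet the $C_i$ in essential curves. No component of $F\cap G$ or of $F\cap Q_i$ is then a disk.

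The surface $F$ separates $G'$ into a positive and a negative side. Add to $F\cap G$ the annuli of the $C_i$ that lie on the positive side, and push them slightly into $G$. Discard the closed components, none of which is a sphere. This gives a surface $F_1\subset G$ with boundary $s$ and
\[
\chi(F_1)\geq\chi(F\cap G)\geq\chi(F)\geq\chi(R_+).
\]
As $G$ is taut, equality holds throughout. So $G'$ is taut, and $F_1$ is horizontal in $G$. By Corollary~\ref{cor:small}(1), $F_1$ cobounds a product with $R_+$ or $R_-$.

Suppose that $F$ meets some $C_i$. Then a component of $F\cap G$ meets both $s$ and a cusp, so $F_1$ contains one of the added annuli. On one side of $F_1$, a thin annulus joins its core to the cusp. The product contains no cusp, so it lies on the other side. There the thin annulus extends vertically to $R_\pm$. This is a cusp annulus, a contradiction. Hence $F=F_1$, and $F$ is parallel to $R_+$ or $R_-$.

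\smallskip
\emph{$g=1$.} Let $v$ be as in Corollary~\ref{cor:small}(3). If $g\geq2$, there is a non-zero $\alpha'\in H^1(G';\Z)$ with $\alpha'(v)=0$. Restriction to $G$ is injective, because $H^1(Q,\partial Q)\cong H_2(Q)=0$. So $\alpha=\alpha'|_G$ is non-zero. It vanishes on each $\mu_i$, so $w(\alpha)=0$ in $G$. Lemma~\ref{lem:width} gives surfaces $S_\pm$ with $c(S_+,t)+c(S_-,t)=0$, meeting each $C_i$ in curves of slope $\mu_i$.

Since $\alpha$ extends over $Q_i$, the signed number of these curves is even. They therefore bound disjoint oriented annuli in $Q_i$: use boundary-parallel annuli for oppositely oriented pairs, and fibers for the rest. Attach these annuli and discard closed components, which are null-homologous and are not spheres.

We obtain nice decomposing surfaces $S'_\pm\subset G'$ in the classes $\pm\alpha'$. They agree with $S_\pm$ near the outer boundary, and $\chi(S'_\pm)\geq\chi(S_\pm)$. The curves on the cusps contributed zero to $c$, so $c(S'_\pm,t)\geq c(S_\pm,t)$. Theorem~\ref{thm:facts}(2) now gives
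\[
2w(\alpha')\leq-c(S'_+,t)-c(S'_-,t)\leq0 .
\]
This contradicts Theorem~\ref{thm:facts}(3) for $G'$.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $G$ be a connected, reduced, cusped sutured manifold with $m\geq1$ and $r(G)<4$. If its outer boundary is a torus $C_0$, then $G$ contains a cusp annulus.
\end{lemma}

\begin{proof}
Let $C_0$ carry $2k$ sutures of slope $\sigma$. All boundary tori are incompressible, since $G$ is irreducible and has more than one of them. Comparing Corollary~\ref{cor:small}(3) with Theorem~\ref{thm:facts}(5), we get
\begin{equation}\label{eq:norm}
|\alpha(v)|=x(\alpha)+k|\alpha(\sigma)|\qquad\text{for all }\alpha\in H^1(G;\Z).
\end{equation}

We claim that some $\alpha$ has $\alpha(v)=0$ and is non-zero on $C_0$. This is clear if $H_1(C_0;\Q)$ injects into $H_1(G;\Q)$. Otherwise there is a class in $H_2(G,\partial G)$ whose boundary is non-zero and lies in $C_0$. The dual class $\alpha$ is non-zero on $C_0$ and vanishes on the cusps. So $\alpha(v)=0$, by Corollary~\ref{cor:small}(3).

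By~\eqref{eq:norm}, $x(\alpha)=0$ and $\alpha(\sigma)=0$. So $\alpha$ is represented by annuli with coherently oriented essential boundary. One of them, $A$, meets $C_0$, and it does so in slope $\sigma$. Suppose that both ends of $A$ lie on $C_0$. Then we can isotope one end into $R_+$ and the other into $R_-$. This gives an incompressible product annulus with $[\partial A]\neq0$ in $H_1(C_0)$, which is impossible as $G$ is reduced. So $A$ is isotopic to a cusp annulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sutured}(3)]
Suppose that $m\geq1$ and $r(N)<4$, and let $G$ be as in Corollary~\ref{cor:small}(2). Together, Lemmas~\ref{lem:genus} and~\ref{lem:torus} show that $G$ contains a cusp annulus. This is also a cusp annulus in $N$. By Lemma~\ref{lem:annulus}, $N$ is a drilled product. Proposition~\ref{prop:drilled} gives both the bound on the distance and the converse.
\end{proof}

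\section{Links of Low Rank in the Top Alexander Grading}\label{sec:proof}

We first state the classification in its most general form.

\begin{theorem}\label{thm:rational}
Let $L$ be an $n$-component link with irreducible exterior in a rational homology sphere. Let $\Sigma$ be a taut longitudinal surface for a component $K$. The only values of $\rk(L,K)$ below $2^{n+1}$ are $2^{n-1}$, $2^n$ and $3\cdot2^{n-1}$. Moreover:
\begin{enumerate}
\item $\rk(L,K)=2^{n-1}$ if and only if $N_\Sigma$ is a product.
\item If every component of $L-K$ has non-zero linking number with $K$, then $\rk(L,K)=2^n$ if and only if $N_\Sigma$ reduces to $T_4$ or to an order two exterior.
\item Otherwise, $\rk(L,K)<2^{n+1}$ if and only if $N_\Sigma$ is a drilled product of distance $\Delta\leq2$. The rank is $2^n$ for $\Delta\leq1$, and $3\cdot2^{n-1}$ for $\Delta=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
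Combine Lemma~\ref{lem:link}, Theorem~\ref{thm:sutured} and Proposition~\ref{prop:drilled}. For the first assertion, note that $r(N_\Sigma)$ is an integer when there are no cusps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed links have the stated ranks by~\eqref{eq:braid}, Lemma~\ref{lem:saddle} and Proposition~\ref{prop:drilled}. Parts (b) and (c) follow from Theorem~\ref{thm:rational}, since drilled products correspond to page surgery links.

It remains to prove the ``only if'' direction of (a). Suppose that $\rk(L,K)<3\cdot2^{n-1}$. Theorem~\ref{thm:rational} leaves four possibilities for $N_\Sigma$. If it is a product, we are in case (1). If it is a drilled product of distance at most one, we are in case (4). If it reduces to $T_4$, we are in case (3), by Lemma~\ref{lem:saddle}.

Finally, suppose that $N_\Sigma=G\cup(P\times I)$, where $G$ is an order two exterior coming from $J\subset Z$. After adding collars to $P\times I$, we may assume that both sutures of $G$ are glued to it. Fill $L-K$ back in. Then $\Sigma$ becomes a Seifert surface for $K$ with complement $G\cup(\bar P\times I)$, where $\bar P$ is $P$ with some boundary circles capped by disks. The link $L-K$ consists of vertical arcs over these disks.

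If a component of $\bar P$ were a disk, it would be attached to $G$ as a $2$-handle along a meridian of $J$. The ambient homology sphere would then have $Z$ as a connected summand. This is impossible, as $H_1(Z)=\Z/2$. So the product annuli remain incompressible, and the complement of the Seifert surface is taut and reduces to $G$. Hence $K$ is nearly fibered, and we are in case (2).
\end{proof}

\begin{remark}
Both bounds in Theorem~\ref{thm:main} are sharp in $S^3$. By~\eqref{eq:braid}, the knot $7_2$ together with $n-1$ meridians has rank $3\cdot2^{n-1}$. By Lemma~\ref{lem:preserve}, a trefoil together with non-separating curves on two different pages has rank $2^{n+1}$, where $n=3$. In the latter link, two components have linking number zero with $K$.
\end{remark}

\section{Knots of Morse--Novikov Number Two}\label{sec:knots}

The Morse--Novikov number $\MN(K)$ is the least number of critical points of an angular function for $K$ which is Morse. We use its standard description by handles~\cite{Goda,PRW}. Namely, $\MN(K)\leq2$ if and only if there are disjoint Seifert surfaces $F$ and $S$ that cut the exterior of $K$ into two pieces $E_1$ and $E_2$, each obtained from $F\times I$ by attaching one $1$-handle on the side facing $S$. For the Morse--Novikov numbers of nearly fibered knots, see~\cite{BM}.

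\begin{proof}[Proof of Corollary~\ref{cor:knots}]
Suppose that $\rk(L,K)\leq2^{|L|}$, and that $K$ is neither fibered nor nearly fibered. By Theorem~\ref{thm:main}, either $L-K$ is a saddle braid or $L$ is a page surgery link of distance zero. In the first case, perturb the critical circle into two non-degenerate critical points. In the second, the complement of a Seifert surface is obtained from a product by surgery on a level curve along its surface framing. It is therefore built from a product by attaching a $2$-handle and then a $1$-handle. In both cases $\MN(K)\leq2$.

Conversely, if $K$ is nearly fibered we take $L=K$. Suppose that $\MN(K)\leq2$, and let $F$, $S$, $E_1$ and $E_2$ be as above. Let $a_j\subset E_j$ be the core of the $1$-handle, extended vertically to $F$. Dually, $E_j$ is obtained from $S\times I$ by attaching a $2$-handle with co-core $a_j$ along a non-separating curve. Hence
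\[
E_j\setminus\nu(a_j)\cong S\times I .
\]
One end of this product is $S$. The other is the union of a twice punctured $F$ and the annulus surrounding $a_j$.

\smallskip
\emph{Linking number zero.} As $F$ is connected, we can isotope the arcs so that $\partial a_1=\partial a_2$. Let $K'=a_1\cup a_2$ and $L=K\cup K'$. The surface $S$ misses $K'$. Cutting the exterior of $L$ along $S$ gives two copies of $S\times I$, glued along the complement of a non-separating annulus. This is a drilled product, and its surface framing is the meridian of $K'$. So it has distance zero.

A drilled product is taut, so the exterior of $L$ is irreducible. Lemma~\ref{lem:link} and Proposition~\ref{prop:drilled} give $\rk(L,K)=4$.

\smallskip
\emph{Linking number one.} Arrange instead that $\partial a_1=\{p_1,p_2\}$ and $\partial a_2=\{p_2,p_3\}$, for distinct points $p_i\in F$. Close up $a_1\cup a_2$ to a knot $K'$ by an arc that runs from $p_3$ through $E_1$ and then $E_2$ to $p_1$, and is vertical in both products. Then $K'$ meets $S$ once.

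Cutting the exterior of $L=K\cup K'$ along the punctured $S$ gives two products, glued along $F$ with three disks removed. Consider the product annuli over three circles surrounding these disks. They are incompressible, as their cores are meridians of $K'$. They separate a product from a solid torus surrounding $K'$. This solid torus has four longitudinal sutures: one from each annulus, and one from $\partial\nu(K')$. So the manifold is taut and reduces to $T_4$. Again $L$ is non-split and $\rk(L,K)=4$.
\end{proof}

\begin{remark}
The first construction shows where the argument of~\cite[Section 5.2]{BD} loses these links. Decomposing the sutured exterior of $L$ along the twice punctured $F$ gives $S\times I$, with two extra sutures parallel to the meridian of one of the arcs $a_j$. The meridian of the other arc is not recorded. The sutured manifold is therefore the same as for a clasp, whatever the knot $K$, and it does not determine the tangle.
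\end{remark}

\end{document}
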